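\documentclass[12pt]{article}
\usepackage{amssymb}
\def\mix{\mathbin{\diamondsuit}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]

\begin{document}

\title{Mixing Chiral Polytopes of Coprime Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chiral polytope has all possible rotational symmetries but no reflections. Breda D'Azevedo, Jones and Schulte proved that the mix of a finite chiral polytope and a finite directly regular polytope with entrywise coprime Schl\"afli symbols is again a polytope, with the direct product as its rotation group, and that it is chiral under two further hypotheses. We give a short proof from the definitions, using neither the intersection property nor chirality groups. It shows that both further hypotheses can be dropped.
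\end{abstract}

\section{Introduction}

Chiral polytopes extend the irreflexible maps on surfaces to higher rank, and are usually studied through their automorphism groups (see Schulte \& Weiss~\cite{SW}). Examples are hard to construct. The first finite ones of rank $5$ are due to Conder, Hubard \& Pisanski~\cite{chp}, and existence in every rank $n\geq 3$ to Pellicer~\cite{pel}.

Breda D'Azevedo, Jones \& Schulte~\cite{bjs} obtain new chiral polytopes by mixing a chiral polytope $\cP$ with a directly regular polytope $\cQ$. Their general theorem, valid in every rank, is the following (see \cite[Thm.~9.1]{bjs}). {\em If $\cP$ and $\cQ$ are finite, of types $\{p_1,\ldots,p_{n-1}\}$ and $\{q_1,\ldots,q_{n-1}\}$ with $p_j,q_j$ coprime for each $j$, then the mix $\cP\mix\cQ$ is a chiral or directly regular polytope of type $\{p_1q_1,\ldots,p_{n-1}q_{n-1}\}$ with rotation group $\Gamma(\cP)\times\Gamma^+(\cQ)$. It is chiral provided that $\cP$ is totally chiral and no subgroup of this product maps onto $\Gamma(\cP)\times\Gamma(\cP)$.}

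Their proof rests on the reconstruction of a polytope from a group with the intersection property, on an inductive criterion for that property (both from \cite{SW}), and on chirality groups, adapted from the theory of hypermaps (see \cite{bjns}). Cunningham~\cite[Thms.~3.7, 4.2]{cun} used the same tools to weaken the coprimality needed for polytopality, and to show that a finite mix is chiral if the order of the chirality group of $\cP$ does not divide $|\Gamma^+(\cQ)|$. More recently, Cunningham \& Hubard~\cite{ch} derived general polytopality criteria from variance groups and the path intersection property of Garza-Vargas \& Hubard~\cite{gh}.

Here we prove the theorem without any of these tools, by working with pairs of flags. Coprimality lets us move either flag of a pair while the other stays fixed, and this gives the polytope axioms. It also lets us recover $\cP$ from the mix: the flags of $\cP$ are the classes obtained by identifying flags of the mix that are $p_j$ steps apart under the $j$-th rotation. Every automorphism of the mix therefore descends to $\cP$, so the mix is {\em always\/} chiral.

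Several ingredients are borrowed. Separating the two components by taking powers of the rotations is the first step of the proof in \cite{bjs}. The description of a mix by pairs of flags goes back to the parallel product of Wilson~\cite{wil} (see also \cite{ch,gh}). The poset of orbits in Lemma~\ref{poly}, and the treatment of its chains, are standard (see \cite[Sects.~3,4]{gh} and \cite[Sect.~2E]{arp}). What we add is the descent argument, and the observation that a single lemma yields both polytopality and chirality.

Section~\ref{flags} fixes notation, and Sections~\ref{mixing} and~\ref{coprime} contain the proof. Section~\ref{vert} is a supplement which applies the same approach to the other mixing criterion of \cite{bjs}.

\section{Polytopes and flags}
\label{flags}

We recall the definitions (see \cite[Ch.~2]{arp} and \cite{SW}). An {\em $n$-polytope\/} is a ranked poset with a least and a greatest face, whose maximal chains, or {\em flags\/}, have one face of each rank $-1,0,\ldots,n$, and which satisfies two further axioms.

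The first is the {\em diamond condition\/}: for each flag $\Phi$ and each $i=0,\ldots,n-1$, exactly one other flag agrees with $\Phi$ outside rank $i$. We write $\Phi r_i$ for this {\em $i$-adjacent\/} flag. This defines a right action on flags of the group
\[ W:=\langle r_0,\ldots,r_{n-1}\mid r_i^2=1,\ r_ir_j=r_jr_i \mbox{ for } |i-j|\geq 2\rangle . \]
Put $W_I:=\langle r_i\mid i\in I\rangle$ for $I\subseteq\{0,\ldots,n-1\}$, and $s_j:=r_{j-1}r_j$ for $j=1,\ldots,n-1$.

The second axiom is {\em strong flag-connectedness\/}: two flags that agree at all ranks outside $I$ lie in one $W_I$-orbit. It suffices to require this when $I$ is an interval, since one flag can be changed into another one run of consecutive ranks at a time.

Thus the $i$-faces correspond to the orbits of $\langle r_j\mid j\neq i\rangle$, with incident faces corresponding to orbits that meet. Hence the automorphism group $\Gamma(\cP)$ of a polytope $\cP$ can be identified with the group of permutations of the flags that commute with $W$. It acts freely, because $W$ is transitive. The polytope has {\em type\/} $\{p_1,\ldots,p_{n-1}\}$ if every cycle of $s_j$ on the flags has length $p_j$.

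A polytope $\cP$ is chiral or directly regular precisely when some group of automorphisms has two flag orbits, with adjacent flags always in different orbits. This group is the {\em rotation group\/} $\Gamma^+(\cP)$. We give the flags the {\em sign\/} $+$ or $-$ according to their orbit, a chosen base flag $\Phi$ being positive. Then $\cP$ is {\em directly regular\/} if some automorphism reverses the signs. Otherwise $\cP$ is {\em chiral\/}, and $\Gamma(\cP)=\Gamma^+(\cP)$.

The {\em distinguished generators\/} $\sigma_j$ of $\Gamma^+(\cP)$ are given by $\sigma_j\Phi=\Phi s_j$. The stabilizer of $\Phi$ in $W$ is the kernel of the epimorphism $s_j\mapsto\sigma_j$ from $W^+:=\langle s_1,\ldots,s_{n-1}\rangle$ to $\Gamma^+(\cP)$, so the rotation group and its generators determine $\cP$. If $\cQ$ is a second such $n$-polytope, with generators $\sigma_j'$, then the {\em mix\/} $\cP\mix\cQ$ is the chiral or directly regular polytope, if there is one, whose distinguished generators are the pairs $(\sigma_j,\sigma_j')\in\Gamma^+(\cP)\times\Gamma^+(\cQ)$.

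\section{Mixing by pairs of flags}
\label{mixing}

Let $\cP$ and $\cQ$ be chiral or directly regular $n$-polytopes of types $\{p_1,\ldots,p_{n-1}\}$ and $\{q_1,\ldots,q_{n-1}\}$, where $p_j,q_j$ are coprime integers for each $j$. Let $X$ be the set of pairs $(\Phi,\Psi)$ consisting of a flag of $\cP$ and a flag of $\cQ$ of the same sign. Then $W$ acts on $X$ by $(\Phi,\Psi)w:=(\Phi w,\Psi w)$. For $x=(\Phi,\Psi)$, let $x_i$ denote the pair formed by the $i$-faces of $\Phi$ and $\Psi$.

\begin{LEM}
\label{key}
Let $x,y\in X$.\\
{\rm (a)} If $I$ is an interval and $x_i=y_i$ for all $i\notin I$, then $y\in xW_I$. In particular, $W$ is transitive on $X$.\\
{\rm (b)} The pairs $x$ and $y$ have the same first entry if and only if $y\in xH$, where $H:=\langle s_1^{p_1},\ldots,s_{n-1}^{p_{n-1}}\rangle$.
\end{LEM}

\noindent\textbf{Proof}.
Choose integers $e_j$ with $e_j\equiv 0 \bmod p_j$ and $e_j\equiv 1\bmod q_j$. Then
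\begin{equation}
\label{crt}
(\Phi,\Psi)s_j^{1-e_j}=(\Phi s_j,\Psi),\qquad (\Phi,\Psi)s_j^{e_j}=(\Phi,\Psi s_j)
\end{equation}
for all $(\Phi,\Psi)\in X$.

Part (a) is trivial if $I$ is empty. Otherwise, after replacing $x$ by $xr_i$ with $i\in I$ if necessary, we may assume that $x$ and $y$ have the same sign. By the strong flag-connectedness of $\cP$ and $\cQ$, we have $x=(\Phi,\Psi)$ and $y=(\Phi u,\Psi v)$, where $u$ and $v$ are words of even length in the generators of $W_I$. Since $r_ar_b=s_{a+1}\cdots s_b$ for $a<b$, both are words in the $s_j$ with $j-1,j\in I$ and their inverses. Substitute $s_j^{1-e_j}$ for $s_j$ in $u$, and $s_j^{e_j}$ for $s_j$ in $v$. By (\ref{crt}), the resulting elements $u',v'\in W_I$ satisfy $y=xu'v'$.

For (b), note that $H$ fixes every flag of $\cP$. Conversely, if the first entries agree, then the argument above applies with $I=\{0,\ldots,n-1\}$ and $u$ empty, and gives $y=xv'$ with $v'\in H$.
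\hfill $\square$

\begin{LEM}
\label{poly}
The set $X$, with its $W$-action, is the set of flags of an $n$-polytope $\cR$.
\end{LEM}

\noindent\textbf{Proof}.
For $-1\leq i\leq n$, let $F_i(x)$ be the orbit of $x$ under $\langle r_j\mid j\neq i\rangle$, labelled with the rank $i$. These are the faces of $\cR$. As $W$ is transitive, there is just one face of rank $-1$ and one of rank $n$. Write $F\leq G$ if $F$ meets $G$ and the rank of $F$ is at most that of $G$. This relation is reflexive and antisymmetric.

We claim that any faces $G_1\leq G_2\leq\cdots\leq G_k$ have a common element. Suppose inductively that $x$ lies in the first $k-1$ of them. Take $y\in G_{k-1}\cap G_k$, and let $i$ be the rank of $G_{k-1}$. By the commuting relations, $y=xuv$, where $u$ involves only generators $r_j$ with $j>i$, and $v$ only those with $j<i$. Then $xu=yv^{-1}$ lies in all $k$ faces, as claimed. It follows that $\leq$ is transitive, and that the flags of $\cR$ are exactly the chains $F(x):=\{F_{-1}(x),\ldots,F_n(x)\}$.

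Since $F_i(x)=F_i(y)$ implies $x_i=y_i$, Lemma~\ref{key}(a) shows that, for every interval $I$,
\begin{equation}
\label{star}
F(x) \mbox{ and } F(y) \mbox{ agree outside } I \quad\Longleftrightarrow\quad y\in xW_I ,
\end{equation}
the implication from right to left being immediate. For $I=\emptyset$, this says that $x\mapsto F(x)$ is one-to-one. For $I=\{i\}$, it then gives the diamond condition, with $F(xr_i)$ as the flag $i$-adjacent to $F(x)$. For general $I$, it is strong flag-connectedness.
\hfill $\square$

\section{Chiral polytopes from coprime types}
\label{coprime}

The next theorem contains \cite[Thm.~9.1]{bjs}. The polytopes need not be finite.

\begin{THM}
\label{main}
Let $\cP$ and $\cQ$ be chiral or directly regular $n$-polytopes of types $\{p_1,\ldots,p_{n-1}\}$ and $\{q_1,\ldots,q_{n-1}\}$, where $p_j,q_j$ are coprime integers for each $j$. Then $\cP\mix\cQ$ is a chiral or directly regular $n$-polytope of type $\{p_1q_1,\ldots,p_{n-1}q_{n-1}\}$ with rotation group $\Gamma^+(\cP)\times\Gamma^+(\cQ)$. It is chiral if and only if at least one of $\cP$ and $\cQ$ is chiral.
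\end{THM}

\noindent\textbf{Proof}.
Let $\cR$ be the polytope of Lemma~\ref{poly}. The group $\Gamma^+(\cP)\times\Gamma^+(\cQ)$ acts faithfully on $X$, entry by entry, and commutes with $W$. Its two orbits, the positive and the negative pairs, are interchanged by every $r_i$. So $\cR$ is chiral or directly regular, with this rotation group. At the pair of base flags its distinguished generators are $(\sigma_j,\sigma_j')$, and hence $\cR=\cP\mix\cQ$.

Every cycle of $s_j$ on $X$ has length $\mathrm{lcm}(p_j,q_j)=p_jq_j$, which gives the type.

Now suppose that $\cR$ has a sign-reversing automorphism $\gamma$. Since $\gamma$ commutes with $W$, it permutes the $H$-orbits. By Lemma~\ref{key}(b), these are the fibres of the projection $(\Phi,\Psi)\mapsto\Phi$. So $\gamma$ induces a permutation of the flags of $\cP$, which again commutes with $W$ and reverses signs. Thus $\cP$ is directly regular, and by symmetry so is $\cQ$. Conversely, a pair of sign-reversing automorphisms of $\cP$ and $\cQ$ acts on $X$ as a sign-reversing automorphism of $\cR$.
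\hfill $\square$
\medskip

For example, let $\cP$ be the chiral polytope of type $\{3,4,4,3\}$ with group $S_6$ from \cite{chp}, and let $\cQ$ be a cubic toroid $\{4,3,3,4\}_{(s^k,0^{4-k})}$, with $s\geq 2$ and $k=1,2$ or $4$ (see \cite[Sect.~6D]{arp}). By Theorem~\ref{main}, the mix is a chiral polytope of type $\{12,12,12,12\}$. In \cite[Sect.~9]{bjs} this requires a separate computation, because the chirality group of $\cP$ is $A_6$ and so $\cP$ is not totally chiral. The divisibility test of \cite[Thm.~4.2]{cun} is inconclusive when $15$ divides $s$.

\section{Components with isomorphic vertex-figures}
\label{vert}

The constructions of \cite{bjs} in ranks $3$ and $4$ use components whose rotation groups have no non-trivial common quotient. In this setting we recover \cite[Lemma~5.4]{bjs}, and remove the condition on subgroups from \cite[Lemma~5.6]{bjs}.

Let $M$ and $K$ be the stabilizers in $W$ of the base flags of $\cP$ and $\cQ$. A polytope is regular exactly when its flag stabilizer is normal in $W$. A chiral polytope $\cP$ is called {\em totally chiral\/} if $MM^{r_0}=W^+$.

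\begin{THM}
Let $\cP$ be a chiral and $\cQ$ a directly regular $n$-polytope, whose rotation groups have no non-trivial common quotient.\\
{\rm (a)} If $\cP$ and $\cQ$ have isomorphic vertex-figures (or facets), then $\cP\mix\cQ$ is a polytope with these vertex-figures (or facets).\\
{\rm (b)} If $\cP\mix\cQ$ is a polytope, then its rotation group is $\Gamma(\cP)\times\Gamma^+(\cQ)$. It is chiral if $\Gamma(\cP)$ has trivial centre or $\cP$ is totally chiral.
\end{THM}

\noindent\textbf{Proof}.
The common quotient $W^+/MK$ is trivial, so $W^+$ maps onto $\Gamma(\cP)\times\Gamma^+(\cQ)$, with kernel $N:=M\cap K$. This gives the rotation group, and shows that $W$ is transitive on the set $X$, defined as before.

For (a) it suffices, by duality, to treat vertex-figures. These are copies of one regular polytope, so all flags of $\cP$ and $\cQ$, and hence all elements of $X$, have the same stabilizer in $V:=\langle r_1,\ldots,r_{n-1}\rangle$. We need only check (\ref{star}), since the proof of Lemma~\ref{poly} and the first paragraph of the proof of Theorem~\ref{main} then apply. So let $F(x)$ and $F(y)$ agree outside an interval $I$.

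If $0\notin I$, then $y=xw$ with $w\in V$. Choose $u\in W_I$ such that $xu$ and $y$ have the same second entry. Then $wu^{-1}\in V$ fixes a flag of $\cQ$, so it fixes $x$, and $y=xu$. If $I=\{0,\ldots,k-1\}$, then $F_k(x)=F_k(y)$ gives $y=xuv$, with $u\in W_I$ and $v\in\langle r_j\mid j>k\rangle$. Now $(xu)_i=y_i$ for $i<k$, and $(xu)_i=x_i=y_i$ for $i\geq k$. So again $y=xu$.

For (b), suppose that the mix is regular, so that both $N$ and $K$ are normal in $W$. Conjugating $[M,K]\leq N$ by $r_0$ gives $[M^{r_0},K]\leq N\leq M$. As $K$ maps onto $W^+/M=\Gamma(\cP)$, the image of $M^{r_0}$ in this group is central. If the centre is trivial, then $M^{r_0}\leq M$, and so $M^{r_0}=M$. If $\cP$ is totally chiral, then $W^+/M$ is abelian. But $r_0$ inverts the generators $r_0r_i$ of $W^+$, and hence inverts its abelianization, so again $M^{r_0}=M$. In both cases $\cP$ is regular, a contradiction.
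\hfill $\square$
\bigskip

\begin{center}
\bf Concluding remarks
\end{center}
Theorem~\ref{main} depends only on the definitions and on Lemmas~\ref{key} and~\ref{poly}. The intersection property of $\Gamma^+(\cP)\times\Gamma^+(\cQ)$, which is verified in \cite{bjs} in order to obtain a polytope, is now a consequence, since it holds in the rotation group of every chiral or directly regular polytope. Some condition relating the two components is needed for chirality, because $\cP\mix\cQ$ is isomorphic to $\cQ$ whenever $\cQ$ is a regular cover of $\cP$.

\end{document}
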